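\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\title{\bf On non-primitive lattice points\\ and inhomogeneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An integer point is called \emph{primitive} if its two coordinates are coprime.
Erd\H{o}s \cite{E} estimated the size of the squares which avoid all such points.

\begin{oldtheorem}
There are constants $c_1,c_2>0$ with the following property. Among the squares
$[x,x+L]\times[y,y+L]$ with $x\le y$ and $x$ large, each one with
$L=c_1\log x/\log\log x$ contains a primitive point, whereas some with
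$L=c_2(\log x/\log\log x)^{1/2}$ and arbitrarily large $x$ contain none.
\end{oldtheorem}

The first half of this statement led Chalk and Erd\H{o}s \cite{CE} to an
approximation theorem.

\begin{oldtheorem}
If $\alpha$ is irrational and $\eta$ is real, then infinitely many primitive
points $(q,r)$ with $q>0$ satisfy
$$
q\,|q\alpha-\eta-r|\ll\left(\frac{\log q}{\log\log q}\right)^{2}.
$$
\end{oldtheorem}

Jitomirskaya and Liu \cite{JL} showed that no absolute constant can take the
place of the right-hand side.

\begin{oldtheorem}
To every $M>0$ there correspond an irrational $\alpha$ and a real $\eta$ for which
at most finitely many primitive points $(q,r)$ with $q>0$ satisfy
$q\,|q\alpha-\eta-r|\le M$.
\end{oldtheorem}

Moshchevitin \cite{M} then obtained a lower bound which grows with $q$.

\begin{oldtheorem}\label{D}
For uncountably many irrational $\alpha$ there are uncountably many $\eta$ such
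that, with some $c=c(\alpha,\eta)>0$,
\begin{equation}\label{main}
q\,|q\alpha-\eta-r|>c\,\frac{\sqrt{\log q}}{\log\log q}
\qquad\text{for all primitive $(q,r)$ with $q>100$.}
\end{equation}
\end{oldtheorem}

This note gives a short proof of Theorem \ref{D}. It covers every pair
$(\alpha,\eta)$ treated in the precise version \cite[Theorem 1]{M}. For a suitable
class of $\alpha$, the same argument also improves the right-hand side of
(\ref{main}) to $c\log q/(\log\log q)^2$, a bound which appears to be new.

The proofs in \cite{JL,M} take partial quotients divisible by many primes and
approach $\eta$ along a recursively built sequence of lattice points. In \cite{M}
the primitive points lying between these are then estimated case by case. We work
instead with the numbers $v_k\eta$, where $v_k$ are the denominators of the
convergents to $\alpha$. A primitive point $(q,r)$ yields a primitive point
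$(m_{k-1},m_k)$ such that, for a suitable $k$,
$$
|m_{k-1}-v_{k-1}\eta|\cdot|m_k-v_k\eta|\le 4q\,|q\alpha-\eta-r|.
$$
So it is enough to keep $(v_{k-1}\eta,v_k\eta)$ away from the primitive points,
and nested intervals do that. No divisibility condition and no case analysis are
needed.

Several ingredients are borrowed. Erd\H{o}s \cite{E} produced blocks of
non-primitive points by the Chinese Remainder Theorem. The plan of using such a
block at every scale comes from \cite{JL}, and the hyperbolic shape of the blocks,
with their labelling by primes, comes from \cite{M}. Bounding $|q\alpha-\eta-r|$
through the distance from $v_k\eta$ to the nearest integer, with $\eta$ in a Cantor
set, is a classical transference argument; see \cite[Chapter V]{C} and, for the
version closest to ours, \cite[Section 2.1]{BKLR}. What we add is to apply it to two
consecutive convergents at once and to keep track of the integers involved. Apart
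from basic facts on continued fractions, we assume only the Chinese Remainder
Theorem and Chebyshev's bound for the $s$-th prime.

Section 2 recalls the blocks, Section 3 contains the key inequality, and Section 4
provides $\eta$. The results are stated precisely and deduced in Section 5.

\section{Prime numbers on a hyperbolic cross}

Write $\overline{i}=\max(1,|i|)$. For a positive integer $H$ the cross
$$
\Omega_H=\{(i,j)\in\mathbb{Z}^2:\ \overline{i}\cdot\overline{j}\le H\}
$$
has $\omega_H\le\sum_{|i|\le H}3H/\overline{i}\ll H\log 2H$ points. Label the points
of $\mathbb{Z}^2$ by distinct primes $p_{i,j}$ in such a way that each $\Omega_H$
receives the first $\omega_H$ primes, and let $P_H$ be the product of these
$\omega_H$ primes. Since the $s$-th prime is $O(s\log 2s)$, there is an absolute
constant $C\ge1$ with
\begin{equation}\label{P}
\log P_H\le CH(\log 2H)^2 .
\end{equation}

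Let $(H_k)$ be a non-decreasing sequence of positive integers, defined at least for
all large $k$. Denote by $R_k$ the set of integers $D$ such that, for every
$(i,j)\in\Omega_{H_k}$,
$$
p_{i,j}\mid D+i\quad\text{if $k$ is even},\qquad\quad
p_{i,j}\mid D+j\quad\text{if $k$ is odd}.
$$
By the Chinese Remainder Theorem, $R_k$ is a residue class modulo $P_{H_k}$. If
$D_{k-1}\in R_{k-1}$ and $D_k\in R_k$, then
\begin{equation}\label{hole}
\gcd(D_{k-1}+i,\,D_k+j)>1\qquad\text{for all }(i,j)\in\Omega_{H_{k-1}}.
\end{equation}
Indeed, $p_{i,j}$ is a common divisor when $k$ is odd, and $p_{j,i}$ is one when $k$
is even.

\section{Convergents and primitive points}

Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $u_k/v_k$, and put
$\theta_k=v_k\alpha-u_k$. We use the standard relations
$$
v_k=a_kv_{k-1}+v_{k-2},\qquad v_{k-1}u_k-u_{k-1}v_k=\pm1,\qquad
\frac1{v_{k+1}+v_k}<|\theta_k|<\frac1{v_{k+1}}.
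$$

\begin{definition}
A real number $\eta$ is \emph{admissible} for $\alpha$ and $(H_k)$ if there are
integers $D_k$ which, for all large $k$, satisfy (\ref{hole}) and
\begin{equation}\label{mid}
\tfrac14\le|v_k\eta-D_k|\le\tfrac34 .
\end{equation}
\end{definition}

\begin{lemma}\label{key}
Let $\eta$ be admissible. Then $\varepsilon=|q\alpha-\eta-r|$ is positive for all
integers $q\ge1$ and $r$. Moreover, for all large $n$, every primitive point $(q,r)$
with $q>v_nv_{n+1}$ and $\varepsilon\le1$ satisfies
$$
q\varepsilon>H_n/64 .
$$
\end{lemma}

\begin{proof}
Put $m_k=qu_k-rv_k$. Then $m_k-v_k\eta=v_k(q\alpha-\eta-r)-q\theta_k$. Also, by
(\ref{mid}), $|i-(v_k\eta-D_k)|\ge\overline{i}/4$ for every integer $i$. Hence, for
all large $k$,
\begin{equation}\label{two}
\tfrac14\,\overline{m_k-D_k}\ \le\ |m_k-v_k\eta|\ \le\ v_k\varepsilon+\frac{q}{v_{k+1}} .
\end{equation}
The left-hand side is at least $1/4$, so letting $k\to\infty$ shows that
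$\varepsilon\neq0$.

Now let $n$ be so large that (\ref{hole}) and (\ref{mid}) hold at all indices from
$n$ on, and let $(q,r)$ be as in the statement. Since $q/\varepsilon>v_nv_{n+1}$, there
is $k\ge n+1$ with
$$
v_{k-1}v_k<q/\varepsilon\le v_kv_{k+1}.
$$
Put $i=m_{k-1}-D_{k-1}$ and $j=m_k-D_k$. At the indices $k-1$ and $k$, inequality
(\ref{two}) gives
$$
\frac{\overline{i}}4\le v_{k-1}\varepsilon+\frac q{v_k}\le\frac{2q}{v_k},
\qquad\quad
\frac{\overline{j}}4\le v_k\varepsilon+\frac q{v_{k+1}}\le 2v_k\varepsilon .
$$
Thus $\overline{i}\cdot\overline{j}\le64q\varepsilon$. On the other hand, the map
$(q,r)\mapsto(m_{k-1},m_k)$ has determinant $\pm1$, so the point
$(m_{k-1},m_k)=(D_{k-1}+i,D_k+j)$ is primitive. By (\ref{hole}), this forces
$\overline{i}\cdot\overline{j}>H_{k-1}\ge H_n$.
\end{proof}

\section{The choice of $\eta$}

\begin{lemma}\label{cantor}
If $a_k\ge5P_{H_k}$ for all large $k$, then uncountably many $\eta$ are admissible.
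\end{lemma}

\begin{proof}
Call the segments
$$
\left[\frac{D+1/4}{v_k},\ \frac{D+3/4}{v_k}\right],\qquad D\in R_k,
$$
segments of level $k$. They are disjoint, have length $1/(2v_k)$, and repeat with
period $P_{H_k}/v_k$. For large $k$, a segment of level $k-1$ has length
$$
\frac1{2v_{k-1}}\ge\frac{a_k}{2v_k}\ge\frac{2P_{H_k}+1/2}{v_k},
$$
so it contains two segments of level $k$. Starting from a large level, we obtain
uncountably many nested chains, and they shrink to distinct points. Each of these
points satisfies (\ref{mid}) with $D_k\in R_k$, so (\ref{hole}) holds as well.
\end{proof}

Lemmas \ref{key} and \ref{cantor} suffice for Theorem \ref{D}. However,
\cite[Theorem 1]{M} concerns one particular $\eta$, given by a series. The rest of
this section serves only to check that this number is admissible too.

In our notation it is defined as follows. Let $H_k=\lceil k/2\rceil$ and suppose that
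$a_k/P_{H_k}\to\infty$. Put $\mathbf{e}_k=(v_k,u_k)$, and for integers $t_0,t_1,\dots$ write
$$
\sum_{j<k}t_j\mathbf{e}_j=(b_k,c_k)=x_k\mathbf{e}_{k-1}+y_k\mathbf{e}_k\qquad(k\ge1).
$$
The integer $x_{k+1}-t_k$ does not depend on $t_k,t_{k+1},\dots$, so the $t_k$ can be
chosen one after another with
$$
x_{k+1}\in R_{k+1},\qquad |t_k-a_{k+1}/2|\le P_{H_{k+1}}/2 .
$$
(In \cite{M}, $t_k$ is written as $P_{[k/2]}\lambda_{k+1}$ and $x_k$ as
$\mathfrak{X}_k$.) The number in question is
\begin{equation}\label{series}
\eta=\sum_{k\ge0}t_k\theta_k .
\end{equation}

\begin{lemma}\label{old}
The series (\ref{series}) converges, and its sum is admissible.
\end{lemma}

\begin{proof}
We have $t_j\sim a_{j+1}/2$, whence $|t_j|v_j\ll v_{j+1}$ and
$|t_j\theta_j|\ll1/v_j$. As $v_{j+2}\ge2v_j$, the series converges,
$|b_k|\ll v_k$, and $\sum_{j>k}|t_j\theta_j|\ll1/v_{k+1}$.

Put $D_k=b_ku_k-c_kv_k=\pm x_k$. The $x_k$ satisfy (\ref{hole}), and the crosses are
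symmetric about both axes, so the $D_k$ satisfy (\ref{hole}) too. Finally,
$$
v_k\eta-D_k=b_k\theta_k+v_kt_k\theta_k+v_k\sum_{j>k}t_j\theta_j
=v_kt_k\theta_k+O(v_k/v_{k+1}).
$$
Since $a_k\to\infty$, the error tends to $0$ and $|\theta_k|\sim1/(a_{k+1}v_k)$.
Therefore $|v_k\eta-D_k|\to1/2$, which gives (\ref{mid}).
\end{proof}

\section{The main results}

\begin{theorem}\label{T1}
Let $H_k=\lceil k/2\rceil$. Assume that, for some $\gamma>0$ and all large $k$, the
partial quotients of $\alpha$ satisfy
\begin{equation}\label{hyp}
5P_{H_k}\le a_k\le\exp\bigl(\gamma k(\log k)^2\bigr).
\end{equation}
Then uncountably many $\eta$ are admissible, and every admissible $\eta$ satisfies
(\ref{main}) with some $c>0$.
\end{theorem}

\begin{theorem}\label{T2}
Assume that $2^k\le\log a_k\le2^{k+1}$ for all large $k$. Then there are uncountably
many $\eta$ such that, with some $c=c(\alpha,\eta)>0$,
$$
q\,|q\alpha-\eta-r|>c\,\frac{\log q}{(\log\log q)^2}
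\qquad\text{for all primitive $(q,r)$ with $q>100$.}
$$
\end{theorem}

\begin{remark}
By (\ref{P}), any choice of $a_k\in\{5P_{H_k},6P_{H_k}\}$ satisfies (\ref{hyp}) with a
suitable $\gamma$. So Theorem \ref{T1} implies Theorem \ref{D}.
\end{remark}

\begin{remark}
The hypotheses of \cite[Theorem 1]{M} are the upper bound in (\ref{hyp}), the
condition $a_{k+1}/P_{[k/2]+1}\to\infty$, and the divisibility of $a_{k+1}$ by
$P_{[k/2]}$. The conclusion there is (\ref{main}) for the number (\ref{series}). Since
$[k/2]+1=H_{k+1}$, that theorem follows from Theorem \ref{T1} and Lemma \ref{old}.
\end{remark}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For Theorem \ref{T2} take $H_k=[2^{k-1}/(Ck^2)]$. For large $k$ this sequence is
positive and non-decreasing, and (\ref{P}) gives $\log P_{H_k}\le2^{k-1}$. So in both
theorems $a_k\ge5P_{H_k}$ for large $k$, and Lemma \ref{cantor} supplies uncountably
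many admissible $\eta$.

Fix an admissible $\eta$. Let $(q,r)$ be primitive and
$\varepsilon=|q\alpha-\eta-r|$. By Lemma \ref{key}, no number $q\alpha-\eta$ with $q\ge1$
is an integer, so any bounded range of $q$ is handled by decreasing $c$. If
$\varepsilon>1$, then $q\varepsilon>q$, which is more than we need. Thus we may assume
that $q$ is large and $\varepsilon\le1$.

Choose $n$ with $v_nv_{n+1}<q\le v_{n+1}v_{n+2}$. Then $n$ is large, and Lemma
\ref{key} gives $q\varepsilon>H_n/64$. It remains to compare $H_n$ with $q$. We have
$$
\log q\le2\log v_{n+2}\le2\sum_{k=1}^{n+2}\log(a_k+1).
$$
So $\log q\ll n^2(\log n)^2$ in Theorem \ref{T1} and $\log q\ll2^n$ in Theorem
\ref{T2}, with constants depending on $\alpha$. The functions $\sqrt t/\log t$ and
$t/(\log t)^2$ increase for $t>e^2$. Hence, respectively,
$$
\frac{\sqrt{\log q}}{\log\log q}\ll n\ll H_n
\qquad\text{and}\qquad
\frac{\log q}{(\log\log q)^2}\ll\frac{2^n}{n^2}\ll H_n .
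$$
Both theorems follow.
\end{proof}

\end{document}
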